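# A direct algebraic proof that 2-local \*-homomorphisms are \*-homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burgos, Fernández-Polo, Garcés and Peralta proved that every 2-local \*-homomorphism from a von Neumann algebra into a C\*-algebra is a linear \*-homomorphism. Cabello and Peralta simplified the proof of linearity and extended the theorem to all C\*-algebras. Both proofs obtain multiplicativity from a separate analytic theorem. We give a proof of a few lines that yields linearity and multiplicativity together. It uses only the uniqueness of real and imaginary parts, so it applies to all complex \*-algebras, associative or not.

## 1. Introduction

A *complex \*-algebra* is a complex vector space with a bilinear product and a conjugate-linear map $x\mapsto x^*$ such that $x^{**}=x$ and $(xy)^*=y^*x^*$. We do not assume a norm, a unit or associativity. A *\*-homomorphism* is a complex-linear map that preserves the product and the involution.

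Following Šemrl's terminology [9], a map $T\colon A\to B$ between complex \*-algebras is a *2-local \*-homomorphism* if for all $x,y\in A$ there is a \*-homomorphism $\Phi_{x,y}\colon A\to B$ with

$$\Phi_{x,y}(x)=T(x),\qquad \Phi_{x,y}(y)=T(y).$$

The map $T$ is not assumed to be linear or continuous.

**Theorem.** *Every 2-local \*-homomorphism between complex \*-algebras is linear and is a \*-homomorphism.*

When $A$ is a von Neumann algebra and $B$ is a C\*-algebra, this is the main theorem of Burgos, Fernández-Polo, Garcés and Peralta [3, Theorem 2.12]. It is an operator-valued analogue of the Kowalski–Słodkowski theorem [6].

### Previous proofs

The proof in [3] obtains linearity from the Mackey–Gleason theorem of Bunce and Wright [2], the type decomposition of von Neumann algebras, and a separate treatment of type $I_2$.

The simplest previous proof known to us is that of Cabello and Peralta [4, Corollary 2.8], which covers all C\*-algebras. It has two parts.

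1. **Linearity** [4, Lemmas 2.1 and 2.4, Theorem 2.5]. They first prove homogeneity, preservation of adjoints, and $T(a+ib)=T(a)+iT(b)$ for self-adjoint $a,b$. They then obtain additivity by comparing two interpolating maps under each hermitian functional.

2. **Multiplicativity.** They quote Peralta's theorem that a *linear* 2-local \*-homomorphism between C\*-algebras is a \*-homomorphism [7, Theorem 3.9]. Its proof shows that the map is a bounded Jordan homomorphism preserving zero products, extends it to the multiplier algebra, and works with compact-$G_\delta$ projections in the bidual. The last step can be replaced by a theorem of Alaminos, Brešar, Extremera and Villena on maps preserving zero products [1].

For a von Neumann algebra as domain, the second part is an earlier theorem of Pop [8, Corollary 3.6]. Hadwin and Li [5] proved a related result for algebras of real rank zero. The proof in [3] also ends by quoting [7] or [8].

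### What is new

For self-adjoint $a$ and $b$, the single value $\Phi(a+ib)$ determines a \*-homomorphism $\Phi$ on the whole subalgebra generated by $a$ and $b$. We use this to replace both parts above by one step.

| Proof | Domain | Linearity | Multiplicativity |
|---|---|---|---|
| [3] | von Neumann algebra | Mackey–Gleason theorem and type decomposition | quoted from [7] or [8] |
| [4] | C\*-algebra | two lemmas and a computation with functionals | quoted from [7] |
| Here | any complex \*-algebra | the pair $(a+ib,\ \lambda a+\mu b)$ | the pair $(a+ib,\ ab)$ |

The proof quotes no theorem. It uses no continuity, functionals, projections or spectral theory. To our knowledge, the direct proof of multiplicativity and the statement for arbitrary complex \*-algebras are new.

The ingredients have precedents. Fixing one of the two points so as to constrain the interpolating map goes back to Šemrl [9]. It is used in [3, Proposition 2.7 and Lemma 3.1] for $M_2(\mathbb C)$ and for the algebra generated by one self-adjoint element. The test element $a+ib$ appears in [3, Lemma 2.4] and in [4], and the linear half of our argument can be read as a shortening of [4]. Tian and Xu [10] use an element $a+ib$ to treat 2-local \*-automorphisms of separable C\*-algebras, after constructing a special pair $a,b$ that determines every automorphism of the whole algebra. We need no such pair, because we let $a$ and $b$ vary.

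## 2. Proof of the Theorem

Every element $x$ of a complex \*-algebra can be written in exactly one way as $x=a+ib$ with $a,b$ self-adjoint, namely with $a=(x+x^*)/2$ and $b=(x-x^*)/(2i)$.

Let $T\colon A\to B$ be a 2-local \*-homomorphism. Fix self-adjoint $a,b\in A$, and write $T(a+ib)=h+ik$ with $h,k\in B$ self-adjoint. For any $w\in A$, the \*-homomorphism $\Phi=\Phi_{a+ib,\,w}$ satisfies $\Phi(a)+i\Phi(b)=h+ik$. Since $\Phi(a)$ and $\Phi(b)$ are self-adjoint, uniqueness gives

$$\Phi(a)=h,\qquad \Phi(b)=k,$$

whatever $w$ is. As $T(w)=\Phi(w)$, the choices $w=\lambda a+\mu b$ (with $\lambda,\mu\in\mathbb C$) and $w=ab$ give

$$T(\lambda a+\mu b)=\lambda h+\mu k,\qquad T(ab)=hk.$$

In particular $T(a)=h$ and $T(b)=k$. Hence, for all self-adjoint $a,b\in A$ and all $\lambda,\mu\in\mathbb C$,

$$T(\lambda a+\mu b)=\lambda T(a)+\mu T(b),\qquad T(a)^*=T(a),\qquad T(ab)=T(a)T(b).\tag{1}$$

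It remains to expand in real and imaginary parts. Let $x=a+ib$ and $y=c+id$ with $a,b,c,d$ self-adjoint, and let $\lambda\in\mathbb C$. By (1),

$$
\begin{aligned}
T(x+y)&=T(a+c)+iT(b+d)=T(x)+T(y),\\
T(\lambda x)&=\lambda T(a)+i\lambda T(b)=\lambda T(x),\\
T(x^*)&=T(a)-iT(b)=T(x)^*.
\end{aligned}
$$

So $T$ is linear and preserves the involution. The expressions $T(xy)$ and $T(x)T(y)$ are therefore bilinear in $(x,y)$. By (1) they agree on self-adjoint elements, which span $A$, so they agree everywhere. ∎

## 3. Consequences and limits

Nothing in this section is needed for the proof above.

Since associativity was not used, the Theorem applies to JB\*-algebras with their Jordan product, as well as to C\*-algebras.

**Corollary 1.**

(a) *Every 2-local \*-homomorphism between C\*-algebras is a linear \*-homomorphism.*

(b) *Every 2-local Jordan \*-homomorphism between JB\*-algebras is a linear Jordan \*-homomorphism.*

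Part (a) is [4, Corollary 2.8]. It contains the results of [3] for von Neumann algebras (Theorem 2.12) and for compact C\*-algebras (Theorem 3.3). Part (b) contains the result of [3] for JBW\*-algebras (Theorem 4.5), and gives the extension to JB\*-algebras asked for in the introduction of [3].

Cabello and Peralta prove linearity under a weaker hypothesis than 2-locality. That result also follows at once.

**Corollary 2** ([4, Theorem 2.5]). *Let $\Delta\colon A\to B$ be a map between C\*-algebras. Suppose that for all $x,y\in A$ and every bounded linear functional $\varphi$ on $B$ there is a linear, involution-preserving map $L\colon A\to B$ such that $\varphi\circ\Delta$ and $\varphi\circ L$ agree at $x$ and $y$. Then $\Delta$ is linear.*

*Proof.* Let $\varphi$ be a state of $B$. Each map $\varphi\circ L\colon A\to\mathbb C$ is linear and preserves the involution. It is thus a \*-homomorphism when $A$ and $\mathbb C$ are both given the zero product. By the Theorem, $\varphi\circ\Delta$ is linear. States separate the points of $B$, so $\Delta$ is linear. ∎

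Two examples show that natural weakenings of the hypotheses of the Theorem fail.

**Example 1: interpolation at one point, or through functionals, is not enough.** Transposition on $M_2(\mathbb C)$ is linear but not multiplicative.

We recall the classical fact that every $c\in M_2(\mathbb C)$ is unitarily equivalent to its transpose. Diagonalize the self-adjoint matrix $(c+c^*)/2$. Then conjugate by a diagonal unitary to make the entries of $(c-c^*)/(2i)$ real. This gives a unitary $v$ with $v^*cv$ symmetric, and so $c^t=u^*cu$ for the unitary $u=vv^t$.

Thus transposition agrees with a \*-automorphism at each single point. Moreover, every linear functional has the form $\varphi(x)=\operatorname{tr}(cx)$, and with $u$ as above,

$$\varphi(x^t)=\operatorname{tr}(c^tx)=\operatorname{tr}(u^*cux)=\varphi(uxu^*)\qquad\text{for all }x.$$

So the hypothesis of Corollary 2 does not imply multiplicativity, even if every $L$ is required to be a \*-automorphism (compare [4, Problem 1.4]).

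**Example 2: complex scalars are needed.** On the real \*-algebra $\mathbb H$ of quaternions, the map $T(q)=\bar q$ is not multiplicative. Given $p,q\in\mathbb H$, choose a purely imaginary unit quaternion $u$ orthogonal to the imaginary parts of $p$ and $q$. Then $u$ anticommutes with both imaginary parts. Hence the real \*-automorphism $x\mapsto ux\bar u$ agrees with $T$ at $p$ and at $q$.
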